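\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\id}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title{Schur multipliers of the form $\psi(\max(x,y))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the functions $\psi$ for which $\psi(\max(x,y))$ is a Schur multiplier of the Schatten--von Neumann class $\gS_p$ with $0<p\le1$, and those for which it is of weak type $(p,p)$ with $0<p<1$.
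The first criterion extends to all triangular kernels of bounded off-diagonal rank.
Applications concern generalized indefinite strings and triangular truncation with two weights.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the transformation
\begin{align}\label{eqnT}
  k(x,y)\mapsto \psi(\max(x,y))\,k(x,y)
\end{align}
of kernels of integral operators in $L^2(\R)$, where $\psi$ is a bounded measurable function.
One calls $\psi(\max(x,y))$ a {\em Schur multiplier} of $\gS_p$ if~\eqref{eqnT} maps $\gS_p$ into itself, and a multiplier of {\em weak type} $(p,p)$ if it maps $\gS_p$ into $\gS_{p,\infty}$.
For $1<p<\infty$, every bounded $\psi$ gives a multiplier, because triangular truncation is bounded on $\gS_p$.
Our aim is to determine the admissible functions $\psi$ in the remaining range $0<p\le1$.
By duality, the case $p=1$ is that of classical Schur multipliers of bounded operators, and here the answer reads as follows.
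Split the line into two intervals, split each of these again, and so on, and let $n(x,y)$ be the step at which $x$ and $y$ are separated.
Then~\eqref{eqnT} preserves the trace class if and only if, for some such splitting and outside a null set, one has
\begin{align}\label{eqnIntro}
  |\psi(x)-\psi(y)|\le g_{n(x,y)}(x)\,g_{n(x,y)}(y), \qquad \sup_x\sum_n g_n(x)^2<\infty,
\end{align}
with suitable non-negative functions $g_n$.

These multipliers were studied by A.~B.~Aleksandrov, S.~Janson, V.~V.~Peller and R.~Rochberg in~\cite[Section~7]{AJPR}.
They showed that a function of bounded variation gives a multiplier of $\gS_p$ for $p>1/2$, and a multiplier of weak type $(1/2,1/2)$.
These conditions are only sufficient, and we are not aware of an earlier characterization for any $p\le1$.
Grothendieck's theorem describes all multipliers of $\gS_1$ through factorizations in Hilbert space (see~\cite{Ben}, \cite{Pis}, and~\cite{AP}, \cite{AP2} for $p<1$).
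However, such factorizations involve cancellation, and they do not reveal, for instance, whether $|\psi|$ is admissible together with $\psi$.
Condition~\eqref{eqnIntro} involves only the size of the increments, and it shows that all Lipschitz functions operate on admissible $\psi$.

The problem is related to the work of J.~Eckhardt and A.~Kostenko~\cite{EK}.
They identified the inverse of an indefinite string with an integral operator whose kernel depends only on $\max(x,y)$ or $\min(x,y)$, and so derived Schatten--von Neumann criteria for strings from~\cite{AJPR}.
We use this identification for the application in Section~\ref{secStr}.
Applying~\eqref{eqnT} to an operator of rank one gives essentially the inverse of a string, whose masses are the increments of $\psi$ and whose lengths come from the rank one operator.
A multiplier is thus a sequence of masses that obeys a Schatten--von Neumann bound for {\em every} distribution of length.
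For a single string or canonical system, such bounds are characterized in~\cite{EK} and~\cite{RW} when $p>1$, and by M.~Langer, J.~Reiffenstein and H.~Woracek~\cite{LRW} when $p<2$.
The issue here is uniformity over all lengths.
We cut the underlying interval in a way that depends continuously on the lengths, and then select the lengths by a fixed point argument.
The last step adapts a device from the theory of majorizing measures~\cite{Tal}.
The closest result in spirit is A.~Paszkiewicz's description of the coefficients of almost everywhere convergent orthogonal series~\cite{Pas}, in particular with the proof given by W.~Bednorz~\cite{Bed}.

The article is arranged as follows.
Section~\ref{secSM} reduces the problem to finite matrices, and Section~\ref{secVol} contains the estimates for Volterra operators that we need.
In Section~\ref{secDM}, we describe all triangular multipliers of bounded off-diagonal rank.
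The main results on~\eqref{eqnT} follow in Section~\ref{secMax}.
Section~\ref{secVar} gives conditions in terms of the variation of $\psi$ and settles the question of weak type.
The last two sections apply the results to generalized indefinite strings and to weighted triangular truncation.
Standard inequalities for singular values are listed in Appendix~\ref{appSV}.

\subsection*{Notation}

Throughout, $0<p\le1$ and $r\in(0,\infty]$ is defined by
\begin{align}
  \frac1p=1+\frac1r.
\end{align}
The singular values of a compact operator $T$ are $s_1(T)\ge s_2(T)\ge\dots$, and
\begin{align}
  \|T\|_p^p=\sum_n s_n(T)^p, \qquad \|T\|_{p,\infty}=\sup_n n^{1/p}s_n(T).
\end{align}
We write $\|T\|$ for the operator norm, $\|T\|_2$ for the Hilbert--Schmidt norm and $|T|=(T^\ast T)^{1/2}$.
The length of an interval $J$ is $|J|$, its indicator function is $\id_J$, and $f_J$ is the mean of $f$ over $J$.
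The relation $A\asymp B$ means that each side is bounded by a multiple of the other, with constants that depend only on $p$.

\section{Schur multipliers}\label{secSM}

Let $X$ be a non-empty subset of $\R$ and let $K\colon X\times X\to\C$ be a kernel.
For finitely supported functions $u$, $v$ on $X$, we denote by $K[u,v]$ the matrix with entries $u_xK(x,y)v_y$, and we set
\begin{align}\label{eqnMp}
  \|K\|_{\gM_p}=\sup\bigl\{\|K[u,v]\|_p \,\big|\, \|u\|_{\ell^2}=\|v\|_{\ell^2}=1\bigr\}.
\end{align}
By the Schmidt expansion and~\eqref{eqnTri}, this is the quasi-norm of entrywise multiplication by $K$ on finitely supported matrices in $\gS_p$.
It dominates $\sup|K|$.
For a finitely supported probability vector $\mu$, we put $K^\mu=K[\sqrt\mu,\sqrt\mu]$.
If $u$, $v$ are unit vectors and $\mu=(|u|^2+|v|^2)/2$, then $K[u,v]$ arises from $K^\mu$ by multiplication with two diagonal matrices of norm at most $\sqrt2$. Hence
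\begin{align}\label{eqnSym}
  s_n(K[u,v])\le 2s_n(K^\mu).
\end{align}

With a function $\psi$ on $X$ we associate the two kernels
\begin{align}
  \Psi(x,y)=\psi(\max(x,y)), \qquad K_\psi(x,y)=\begin{cases}\psi(x)-\psi(y), & x>y,\\ 0, & x\le y.\end{cases}
\end{align}
As $\Psi(x,y)=\psi(y)+K_\psi(x,y)$, the matrices $\Psi[u,v]$ and $K_\psi[u,v]$ differ by a matrix of rank at most one and of norm at most $\sup|\psi|$.
Since $\sup|\psi|\le\|\Psi\|_{\gM_p}$, we obtain
\begin{align}\label{eqnPsiK}
  \|\Psi\|_{\gM_p}\asymp\sup|\psi|+\|K_\psi\|_{\gM_p}.
\end{align}

The problem on the line is a special case of this setting.

\begin{lemma}\label{lemLeb}
Let $\psi$ be bounded and measurable on $\R$, and let $X$ be a set of full measure that consists of Lebesgue points of $\psi$. Consider $\Psi$ as a kernel on $X$.
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=ii]
\item The map~\eqref{eqnT} sends $\gS_p$ into itself if and only if $\|\Psi\|_{\gM_p}$ is finite.
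\item For $p<1$, it sends $\gS_p$ into $\gS_{p,\infty}$ if and only if $\|\Psi[u,v]\|_{p,\infty}$ is bounded over all finitely supported unit vectors $u$, $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For unit vectors $U$, $W$ in $L^2(\R)$, let $T_{U,W}$ be the operator with kernel $U(s)\psi(\max(s,t))W(t)$.
By the closed graph theorem, the Schmidt expansion and~\eqref{eqnTri} or~\eqref{eqnWeakTri}, the mapping property in question holds exactly when the corresponding quasi-norms of all $T_{U,W}$ are uniformly bounded.

Given $u$ and $v$, put $e_x=(2\varepsilon)^{-1/2}\id_{(x-\varepsilon,x+\varepsilon)}$, $U=\sum u_xe_x$ and $W=\sum v_xe_x$.
For small $\varepsilon$, the finitely many $e_x$ involved are orthonormal.
The compression of $T_{U,W}$ to their span converges to $\Psi[u,v]$ as $\varepsilon\to0$, because $X$ consists of Lebesgue points.
A bound for the operators thus gives a bound for the matrices.

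Conversely, choose in each dyadic interval $J\subset[-n,n)$ of length $2^{-n}$ a point $x_J\in X$ at which $|\psi-\psi_J|$ does not exceed its mean over $J$.
Let $h_n$ be equal to $x_J$ on $J$, extended by its extreme values to a non-decreasing function on $\R$.
Then $\psi\circ h_n\to\psi$ boundedly almost everywhere.
The operators with kernels $U(s)\Psi(h_n(s),h_n(t))W(t)$ therefore converge to $T_{U,W}$ in Hilbert--Schmidt norm.
Each of them has the same non-zero singular values as $\Psi[u,v]$, where $u_x$ and $v_x$ are the $L^2$ norms of $U$ and $W$ on $h_n^{-1}(x)$.
The claim follows from continuity of singular values and Fatou's lemma.
\end{proof}

\section{Some Volterra operators in $L^2[0,L)$}\label{secVol}

In this section, $V$ is a Hilbert--Schmidt operator in $L^2[0,L)$ whose kernel $V(s,t)$ vanishes for $s\le t$.
Intervals are of the form $[a,b)$, and we write $V_J=\id_JV\id_J$.
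We will use the geometric means of the singular values and their counting function,
\begin{align}
  G_n(V)=\bigl(s_1(V)\cdots s_n(V)\bigr)^{1/n}, \qquad N_V(\lambda)=\#\{n\,|\,G_n(V)>\lambda\}.
\end{align}

\begin{lemma}\label{lemWC}
If $J_1,\dots,J_n$ are disjoint intervals, then $\min_j\|V_{J_j}\|\le G_n(V)$.
In particular, a family of disjoint intervals with $\|V_J\|>\lambda$ has at most $N_V(\lambda)$ members. Moreover,
\begin{align}\label{eqnWC}
  \int_0^\infty N_V(\lambda)\,d(\lambda^p)=\sum_nG_n(V)^p\le\E\,\|V\|_p^p.
\end{align}
\end{lemma}

\begin{proof}
Number the intervals from left to right.
Choose unit vectors $\xi_j$, $\eta_j$ supported in $J_j$ with $\langle V\xi_j,\eta_j\rangle=\|V_{J_j}\|$.
As $\langle V\xi_j,\eta_i\rangle=0$ for $i<j$, inequality~\eqref{eqnDet} yields $\prod_j\|V_{J_j}\|\le G_n(V)^n$.
The second claim follows because $G_n(V)$ is non-increasing in $n$, and the last one is~\eqref{eqnCar} applied to $s_n(V)^p$.
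\end{proof}

We now take $L=2$ and define
\begin{align}
  \tau(J)=\|V_J\|+|J|^{2/p}.
\end{align}
This quantity is strictly increasing with respect to inclusion, and it is jointly continuous in the endpoints of $J$ and in $V\in\gS_2$.
Every interval $J$ thus splits in exactly one way into a left part $J^-$ and a right part $J^+$ with $\tau(J^-)=\tau(J^+)$.
By uniqueness, the splitting point depends continuously on $J$ and $V$.
Starting from $[0,2)$ and repeating this, we obtain a family $\cJ(V)$ of intervals $J_\alpha$, indexed by finite binary words, with $J_{\alpha0}=J_\alpha^-$ and $J_{\alpha1}=J_\alpha^+$.
The length of $\alpha$ is called the {\em generation} of $J_\alpha$.
By induction, the endpoints of each $J_\alpha$ depend continuously on $V$.

\begin{proposition}\label{propBal}
If $\|V\|_p\le1$, then
\begin{align}\label{eqnBal}
  \sum_{J\in\cJ(V)}\tau(J)^p\le43,
\end{align}
and every $J\in\cJ(V)$ of generation $n$ satisfies $(n+1)|J|^2\le43$.
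\end{proposition}

\begin{proof}
Fix $\lambda>0$ and consider the intervals in $\cJ(V)$ with $\tau(J)>2\lambda$.
This set contains the parent and the sibling of each of its members other than $[0,2)$.
Its members of generation at most $m$ therefore form a finite tree in which each vertex has zero or two children.
Such a tree has at most twice as many vertices as leaves.
The leaves are disjoint, and each of them satisfies $\|V_J\|>\lambda$ or $|J|>\lambda^{p/2}$.
The second alternative requires $\lambda^p<4$ and occurs at most $2\lambda^{-p/2}$ times.
Using Lemma~\ref{lemWC} and letting $m\to\infty$, we get
\begin{align*}
  \#\{J\in\cJ(V)\,|\,\tau(J)>2\lambda\}\le2N_V(\lambda)+4\lambda^{-p/2}\id_{(0,4)}(\lambda^p).
\end{align*}
Integration with respect to $2^pd(\lambda^p)$ bounds the sum in~\eqref{eqnBal} by $2^p(2\E+16)<43$.
Finally, an interval $J$ of generation $n$ is contained in $n+1$ members of $\cJ(V)$, each of which contributes at least $|J|^2$ to this sum.
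\end{proof}

For the operators that come from $K_\psi$, ordinary bisection is enough.
Let $L=1$, let $f$ be bounded and measurable on $[0,1)$, and let $V(f)$ be the operator with kernel $f(s)-f(t)$ for $s>t$ and zero otherwise.
We denote by $\cD$ the family of dyadic subintervals of $[0,1)$ and set
\begin{align}
  a_J(f)=\biggl(|J|\int_J|f(s)-f_J|^2ds\biggr)^{1/2}.
\end{align}

\begin{proposition}\label{propOsc}
For every interval $J$ one has $a_J(f)/2\le\|V(f)_J\|\le a_J(f)$, and
\begin{align}\label{eqnOsc}
  \|V(f)\|_p^p\asymp\sum_{J\in\cD}a_J(f)^p.
\end{align}
\end{proposition}

\begin{proof}
We omit $f$ from the notation.
The kernel $f(s)-f(t)$ on $J\times J$ has rank at most two and Hilbert--Schmidt norm $\sqrt2a_J$, so its operator norm is at least $a_J$.
It is the difference of $V_J$ and its transpose, and $\|V_J\|_2=a_J$.
This proves the first claim.

If $J^\pm$ are the halves of $J\in\cD$, then $V=\sum_J\id_{J^+}V\id_{J^-}$ in $\gS_2$.
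Each term has rank at most two and norm at most $a_J$, so that $\|V\|_p^p\le2\sum_Ja_J^p$.
For the converse, note that $a_{J^\pm}\le a_J/\sqrt2$.
The dyadic intervals with $\lambda<a_J\le\sqrt2\lambda$ are thus disjoint, and by Lemma~\ref{lemWC} there are at most $N_V(\lambda/2)$ of them.
Integration with respect to $d(\lambda^p)$ gives $(1-2^{-p/2})\sum_Ja_J^p\le2^p\E\|V\|_p^p$.
\end{proof}

\begin{remark}
Partitions that equalize a function of intervals are a classical tool for estimating singular values; see~\cite{BS} and, for Hardy operators, \cite{EEH}.
For a fixed $f$, the estimate~\eqref{eqnOsc} is a relative of the regularity conditions in~\cite{AJPR} and of the criterion in~\cite{LRW}. It serves only as a tool here.
\end{remark}

\section{Dyadic majorants}\label{secDM}

A {\em dyadic system} on $X\subseteq\R$ is a family of possibly empty sets $I=I_\alpha$, indexed by finite binary words, with three properties.
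The empty word corresponds to $X$.
Each $I=I_\alpha$ is the disjoint union of $I^-=I_{\alpha0}$ and $I^+=I_{\alpha1}$, where $I^-$ lies to the left of $I^+$.
For any two points $y<x$ in $X$, there is a (necessarily unique) word $\alpha$ with $y\in I_{\alpha0}$ and $x\in I_{\alpha1}$.
Sums over $I$ are always understood as sums over words.

\begin{definition}\label{defMaj}
A {\em dyadic majorant} of a kernel $K$ on $X$ consists of a dyadic system, numbers $\kappa_I\ge0$ and functions $g_I\colon I\to[0,\infty)$ such that
\begin{align}
  |K(x,y)|&\le\kappa_I\,g_I(x)\,g_I(y), && x\in I^+,\ y\in I^-, \label{eqnMaj1}\\
  \sum_{I\ni x}g_I(x)^2&\le1, && x\in X. \label{eqnMaj2}
\end{align}
We denote by $[K]_p\in[0,\infty]$ the infimum of $\|(\kappa_I)\|_{\ell^r}$ over all dyadic majorants.
\end{definition}

We call $K$ {\em triangular of order} $d\in\N$ if $K(x,y)=0$ for $x\le y$ and if $K$ has rank at most $d$ on $A\times B$ whenever the finite set $A$ lies strictly to the right of the finite set $B$.
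For example, $K_\psi$ is triangular of order two.

\begin{theorem}\label{thmTri}
If $K$ is triangular of order $d$, then
\begin{align}\label{eqnThmTri}
  d^{1/2-1/p}\,\|K\|_{\gM_p}\le[K]_p\le173\cdot43^{1/r}\,d\,\|K\|_{\gM_p}.
\end{align}
\end{theorem}

\begin{proof}
For the first inequality, take a dyadic majorant and finitely supported unit vectors $u$, $v$.
The matrix $K[u,v]$ is the finite sum of its restrictions $R_I$ to the blocks $I^+\times I^-$.
Each $R_I$ has rank at most $d$, so~\eqref{eqnMaj1} gives
\begin{align*}
  \|R_I\|_p\le d^{1/p-1/2}\|R_I\|_2\le d^{1/p-1/2}\kappa_I\|ug_I\|_{\ell^2(I)}\|vg_I\|_{\ell^2(I)}.
\end{align*}
By~\eqref{eqnMaj2}, the squares of each of the last two factors sum to at most one.
It remains to apply~\eqref{eqnTri} and H\"older's inequality with $1/p=1/r+1/2+1/2$.

For the second inequality, we may suppose that $\|K\|_{\gM_p}=1$.
As only the order of $X$ matters, we may also suppose that $X\subset(0,1)$.
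We first construct a majorant on a given finite set $F\subseteq X$.

{\em Step 1: Replacing points by intervals.}
For a probability vector $\mu$ on $F$, define
\begin{align*}
  E_x=\Bigl[x+\sum_{y<x}\mu_y,\ x+\sum_{y\le x}\mu_y\Bigr)\subset[0,2), \quad x\in F.
\end{align*}
Then $|E_x|=\mu_x$, and for $y<x$ the set $E_y$ lies to the left of $E_x$ at distance at least $x-y$.
Let $V_\mu$ be the operator in $L^2[0,2)$ whose kernel equals $K(x,y)$ on $E_x\times E_y$ and vanishes elsewhere.
It is of the kind considered in Section~\ref{secVol} and depends continuously on $\mu$ in $\gS_2$.
Its non-zero singular values are those of $K^\mu$, so that $\|V_\mu\|_p\le1$.

For $J\in\cJ(V_\mu)$, consider the matrix
\begin{align*}
  B_J=\Bigl(|E_x\cap J^+|^{1/2}\,K(x,y)\,|E_y\cap J^-|^{1/2}\Bigr)_{x,y\in F}.
\end{align*}
It has the same non-zero singular values as $\id_{J^+}V_\mu\id_{J^-}$, and hence $\|B_J\|\le\tau(J)$.
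At most one $E_x$ meets both $J^-$ and $J^+$.
Once the corresponding row is deleted, the indices of the non-zero rows exceed those of the non-zero columns.
The rank of $B_J$ is therefore at most $d+1$.

{\em Step 2: Choice of $\mu$.}
We define
\begin{align*}
  m_x(\mu)=\sum_{J\in\cJ(V_\mu)}\bigl(|B_J^\ast|^p\bigr)_{xx}+\bigl(|B_J|^p\bigr)_{xx}, \quad x\in F.
\end{align*}
The matrix $B_J$ vanishes unless $J$ meets two different sets $E_x$.
By Proposition~\ref{propBal}, this can only happen in generations below a bound that depends on $F$ but not on $\mu$.
So $m_x$ is a finite sum of continuous functions of $\mu$.
The same proposition gives
\begin{align*}
  \sum_{x\in F}m_x(\mu)=2\sum_J\|B_J\|_p^p\le86(d+1).
\end{align*}
By Brouwer's theorem, the continuous self-map
\begin{align*}
  \mu\mapsto\biggl(\frac{m_x(\mu)+1/\#F}{1+\sum_ym_y(\mu)}\biggr)_{x\in F}
\end{align*}
of the simplex of probability vectors has a fixed point, which we denote by $\mu$ from now on.
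With $M=86d+87$, it satisfies
\begin{align}\label{eqnFix}
  \mu_x>0, \qquad m_x(\mu)\le M\mu_x, \qquad x\in F.
\end{align}

{\em Step 3: A majorant on $F$.}
For $J\in\cJ(V_\mu)$, let $\gamma_J\ge0$ be the step function given by
\begin{align*}
  \gamma_J^2=\frac{(|B_J^\ast|^p)_{xx}}{|E_x\cap J^+|}\ \text{ on }E_x\cap J^+, \qquad
  \gamma_J^2=\frac{(|B_J|^p)_{xx}}{|E_x\cap J^-|}\ \text{ on }E_x\cap J^-,
\end{align*}
and by zero elsewhere.
Since all intervals are half-open, non-empty intersections have positive length.
The integral of $\sum_J\gamma_J^2$ over $E_x$ is at most $m_x(\mu)$.
By~\eqref{eqnFix}, there is thus a point $z_x\in E_x$ with $\sum_J\gamma_J(z_x)^2\le M$.
We set
\begin{align*}
  I_\alpha=\{x\in F\,|\,z_x\in J_\alpha\}, \qquad g_{I_\alpha}(x)=M^{-1/2}\gamma_{J_\alpha}(z_x), \qquad \kappa_{I_\alpha}=M\tau(J_\alpha)^{1-p}.
\end{align*}
For $y<x$ one has $z_x-z_y\ge x-y$.
By Proposition~\ref{propBal}, these two points are separated at a word of length at most $43(x-y)^{-2}$.
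Hence the sets $I_\alpha$ form a dyadic system on $F$, and~\eqref{eqnMaj2} holds.

If $B=\sum_ks_k\xi_k\eta_k^\ast$ is the singular value decomposition of a matrix, then
\begin{align*}
  |B_{xy}|\le\|B\|^{1-p}\sum_ks_k^p|\xi_k(x)||\eta_k(y)|\le\|B\|^{1-p}\bigl(|B^\ast|^p\bigr)_{xx}^{1/2}\bigl(|B|^p\bigr)_{yy}^{1/2}.
\end{align*}
For $B=B_J$, $z_x\in J^+$ and $z_y\in J^-$, this says that
\begin{align*}
  |K(x,y)|\le\tau(J)^{1-p}\gamma_J(z_x)\gamma_J(z_y),
\end{align*}
which is~\eqref{eqnMaj1}.
Finally, one has $\|(\kappa_I)\|_{\ell^r}\le A$ with $A=43^{1/r}M$.
This is immediate for $p=1$, and follows from~\eqref{eqnBal} and $(1-p)r=p$ otherwise.

{\em Step 4: A majorant on $X$.}
Consider all triples $(b,g,\kappa)$, where $b\colon X\to\{0,1\}^\N$, $g\colon X\times\N_0\to[0,1]$, and $\kappa$ maps binary words to $[0,A]$.
They form a compact space in the product topology.
For finite $F\subseteq X$, let $Z_F$ consist of the triples with the following properties:
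\begin{itemize}[leftmargin=*]
\item One has $\|\kappa\|_{\ell^r}\le A$ and $\sum_ng(x,n)^2\le1$ for all $x\in F$.
\item For all $y<x$ in $F$, there is a word $\alpha$ of length $n\le43(x-y)^{-2}$ such that $b(y)$ begins with $\alpha0$, $b(x)$ begins with $\alpha1$ and $|K(x,y)|\le\kappa_\alpha g(x,n)g(y,n)$.
\end{itemize}
The sets $Z_F$ are closed, decrease as $F$ increases, and are non-empty by Step~3.
They therefore have a common element.
For this element, let $I_\alpha$ be the set of all $x$ for which $b(x)$ begins with $\alpha$, and put $g_{I_\alpha}=g(\,\cdot\,,n)$ with $n$ the length of $\alpha$.
This is a dyadic majorant of $K$ on $X$, so that $[K]_p\le A\le173\cdot43^{1/r}d$.
\end{proof}

Since $[K]_p$ is monotone in $|K|$, cancellation plays no role for these kernels.

\begin{corollary}\label{corSolid}
If $K_1$ and $K_2$ are triangular of order $d$ and $|K_1|\le|K_2|$, then $\|K_1\|_{\gM_p}\le C\|K_2\|_{\gM_p}$, where $C$ depends only on $p$ and $d$.
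\end{corollary}

\begin{remark}
The first inequality in~\eqref{eqnThmTri} is an equality for a $d\times d$ Fourier matrix with unimodular entries placed below the diagonal, so a bound on the rank is needed.
On the other hand, the theorem also covers semiseparable kernels with bounded generators.
Indeed, suppose that $K$ equals $K_1$ for $x>y$ and $K_2$ for $x\le y$, where $K_1$ and $K_2$ are finite sums of products $\xi(x)\eta(y)$ of bounded functions.
Then $K_2$ is a multiplier and $K-K_2$ is triangular of finite order.
Hence $K$ is a multiplier of $\gS_p$ if and only if $K-K_2$ has a dyadic majorant with $(\kappa_I)\in\ell^r$.
\end{remark}

\section{The main criterion}\label{secMax}

By a {\em parametrization} of $X$ we mean a non-decreasing map $h\colon[0,1)\to X$ with finite range.
The kernel of $V(\psi\circ h)$ is $K_\psi(h(s),h(t))$.
Its non-zero singular values are thus those of $K_\psi^\mu$, where $\mu_x=|h^{-1}(x)|$.
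Every finitely supported probability vector arises in this way, so~\eqref{eqnSym} gives
\begin{align}\label{eqnPar}
  \sup_h\|V(\psi\circ h)\|_p\le\|K_\psi\|_{\gM_p}\le2\sup_h\|V(\psi\circ h)\|_p.
\end{align}
We can now determine the multiplier norm in two ways.
The first is an infimum and yields upper bounds, while the second is a supremum and yields lower bounds.

\begin{theorem}\label{thmNorm}
For every $X\subseteq\R$ and every function $\psi\colon X\to\C$, one has
\begin{align}
  \|\Psi\|_{\gM_p}\asymp\sup|\psi|+[K_\psi]_p\asymp\sup|\psi|+\sup_h\biggl(\sum_{J\in\cD}a_J(\psi\circ h)^p\biggr)^{1/p},
\end{align}
where $h$ runs through all parametrizations of $X$.
\end{theorem}

\begin{proof}
In view of~\eqref{eqnPsiK}, the first relation follows from Theorem~\ref{thmTri} with $d=2$, and the second one from~\eqref{eqnPar} and Proposition~\ref{propOsc}.
\end{proof}

Taking $X=\N$ settles the problem for matrices. On the line, the result takes the following form.

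\begin{theorem}\label{thmMain}
Let $\psi$ be bounded and measurable on $\R$, and let $0<p\le1$. These three conditions are equivalent:
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=iii]
\item The function $\psi(\max(x,y))$ is a Schur multiplier of $\gS_p$.
\item On some set $X$ of full measure, there are a dyadic system, a non-negative family $(\kappa_I)\in\ell^r$ and functions $g_I\ge0$ with $\sup_{x\in X}\sum_{I\ni x}g_I(x)^2<\infty$ such that
\begin{align}
  |\psi(x)-\psi(y)|\le\kappa_I\,g_I(x)\,g_I(y), \quad x\in I^+,\ y\in I^-.
\end{align}
\item The sums
\begin{align}
  \sum_{J\in\cD}\biggl(|J|\int_J|\psi(h(s))-(\psi\circ h)_J|^2ds\biggr)^{p/2}
\end{align}
are bounded over all parametrizations $h$ of the set of Lebesgue points of $\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition~(ii) is inherited by subsets of $X$ of full measure, so we may assume there that $X$ consists of Lebesgue points.
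Now combine Theorem~\ref{thmNorm} with Lemma~\ref{lemLeb}.
\end{proof}

For $p=1$ one has $r=\infty$, so the numbers $\kappa_I$ can be absorbed into the functions $g_I$. This gives~\eqref{eqnIntro}.
Condition~(ii) also has the following immediate consequence.

\begin{corollary}
If $\psi(\max(x,y))$ is a Schur multiplier of $\gS_p$, then so is $\Phi(\psi(\max(x,y)))$ for every Lipschitz function $\Phi$ on the range of $\psi$.
This applies in particular to $|\psi|$, and to $1/\psi$ when $|\psi|$ is bounded away from zero.
\end{corollary}

\section{Conditions on the variation}\label{secVar}

For a bounded function $\psi$ on $X$ and $n\in\N$, we set
\begin{align}
  \delta_n(\psi)=\sup\,\min_{1\le j\le n}|\psi(x_j)-\psi(y_j)|,
\end{align}
where the supremum is taken over all points
\begin{align}\label{eqnPts}
  y_1<x_1<y_2<x_2<\dots<y_n<x_n
\end{align}
in $X$, and is zero if there are no such points.
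For a measurable function on $\R$, we let $X$ be its set of Lebesgue points.

\begin{lemma}\label{lemSV}
For every parametrization $h$ one has $s_{6n-5}(V(\psi\circ h))\le\delta_n(\psi)/n$.
\end{lemma}

\begin{proof}
Going from left to right, divide the range of $h$ into maximal runs on which all increments of $\psi$ are at most $\delta_n(\psi)$ in modulus.
The union of two consecutive runs contains a larger increment, so there are fewer than $2n$ runs.
Cut $[0,1)$ at the corresponding points and at the multiples of $1/n$.
This gives at most $3n-2$ intervals $J$, on each of which $\|V(\psi\circ h)_J\|\le\delta_n(\psi)/n$.
The part of $V(\psi\circ h)$ outside these diagonal blocks has rank at most $2(3n-3)$, since each block row except the first contributes at most two.
\end{proof}

\begin{theorem}\label{thmVar}
Let $\psi$ be a bounded function on $X$.
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=iii]
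\item For $0<p\le1$, one has
\begin{align}
  \|K_\psi\|_{\gM_p}^p\le12\sum_n\biggl(\frac{\delta_n(\psi)}{n}\biggr)^p.
\end{align}
\item For $0<p<1$ and all points as in~\eqref{eqnPts}, one has
\begin{align}
  \biggl(\sum_j|\psi(x_j)-\psi(y_j)|^r\biggr)^{1/r}\le\|K_\psi\|_{\gM_p}.
\end{align}
\item For all $n\in\N$, one has $\delta_n(\psi)\log(n+1)\le8\E\,\|K_\psi\|_{\gM_1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item~(i) follows from Lemma~\ref{lemSV} and~\eqref{eqnPar}.

Now take points as in~\eqref{eqnPts} and write $\Delta_j=|\psi(x_j)-\psi(y_j)|$.
The submatrix of $K_\psi$ with rows $x_j$ and columns $y_j$ is triangular, and its diagonal entries have modulus $\Delta_j$.
For~(ii), we may assume that $S=\sum_j\Delta_j^r>0$.
Choose $u_{x_j}=v_{y_j}=(\Delta_j^r/S)^{1/2}$ and zero otherwise.
Inequality~\eqref{eqnWeyl} then gives $S^{1-p}\le\|K_\psi[u,v]\|_p^p$, as required.

For~(iii), let $\varepsilon=\min_j\Delta_j$ and let $h$ take the values~\eqref{eqnPts} on consecutive intervals of length $1/(2n)$.
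Given $k\le n$, there are $k$ disjoint intervals $J$, each of which covers $m=\lfloor n/k\rfloor\ge n/(2k)$ of the pairs $y_j$, $x_j$.
They satisfy
\begin{align*}
  a_J(\psi\circ h)^2\ge\frac mn\cdot\frac{m}{2n}\cdot\frac{\varepsilon^2}{2}\ge\frac{\varepsilon^2}{16k^2}.
\end{align*}
Proposition~\ref{propOsc} and Lemma~\ref{lemWC} yield $G_k(V(\psi\circ h))\ge\varepsilon/(8k)$.
We conclude by summing over $k\le n$ and using~\eqref{eqnWC} and~\eqref{eqnPar}.
\end{proof}

If $\psi$ has bounded $q$-variation, then $\delta_n(\psi)=O(n^{-1/q})$.
So bounded $q$-variation for some $q<r$ is sufficient for $\Psi$ to be a multiplier of $\gS_p$, while for $p<1$ bounded $r$-variation on $X$ is necessary.
The case $q=1$ of the sufficient condition is the one from~\cite{AJPR}.
For the trace class, any finite $q$ will do.

For weak type, the sequence $\delta_n(\psi)$ gives the complete answer.

\begin{theorem}\label{thmWeak}
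Let $\psi$ be bounded and measurable on $\R$, and let $0<p<1$.
Then $\psi(\max(x,y))$ is a Schur multiplier of weak type $(p,p)$ if and only if
\begin{align}\label{eqnWeak}
  \sup_n\,n^{1/p-1}\delta_n(\psi)<\infty.
\end{align}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemLeb} and the rank one relation between $\Psi$ and $K_\psi$, weak type means that $\|K_\psi[u,v]\|_{p,\infty}\le C$ for some constant $C$ and all finitely supported unit vectors $u$, $v$.
This follows from~\eqref{eqnWeak} by Lemma~\ref{lemSV} and~\eqref{eqnSym}.
Conversely, take points as in~\eqref{eqnPts} and put $u_{x_j}=v_{y_j}=n^{-1/2}$.
Applying~\eqref{eqnDet} to the triangular submatrix from the previous proof, we get
\begin{align*}
  \prod_{j=1}^n\frac{|\psi(x_j)-\psi(y_j)|}{n}\le C^n(n!)^{-1/p}\le C^n\Bigl(\frac{\E}{n}\Bigr)^{n/p}.
\end{align*}
Hence $\delta_n(\psi)\le C\E^{1/p}n^{1-1/p}$.
\end{proof}

For $p=1/2$, condition~\eqref{eqnWeak} is strictly weaker than bounded variation.
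An example is the function that equals $(-1)^k/k$ on $[k,k+1)$ for $k\in\N$ and vanishes elsewhere.

\begin{remark}
In contrast to Theorem~\ref{thmWeak}, the order of growth of $\delta_n(\psi)$ does not decide whether $\Psi$ is a multiplier of $\gS_1$.
To see this, let $\rho_m(x)=(-1)^{\lfloor2^mx\rfloor}$ and consider, away from the dyadic rationals, the functions
\begin{align*}
  \psi_1=\sum_{k\ge1}4^{-k}\rho_{4^k}\ \text{ on }[0,1), \qquad \psi_2=\sum_{k\ge1}4^{-k}\rho_{4^k}\id_{[k,k+1)}\ \text{ on }[1,\infty).
\end{align*}
Both satisfy $\delta_n\ge4^{-k}$ for $n\le2^{4^k-1}$ and $\delta_n\le4^{-k}$ for $n\ge2^{4^k+1}$.
So in both cases $\delta_n$ is comparable to $1/\log(n+1)$.

Let $h$ send each dyadic interval of length $2^{-4^m}$ to the point that divides it in the ratio $1:2$.
Then $\psi_1\circ h$ is the $m$-th partial sum of $\psi_1$ plus a constant.
For $k\le m$ and $J\in\cD$ with $|J|>2^{-4^k}$, orthogonality gives $a_J(\psi_1\circ h)\ge4^{-k}|J|$.
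Hence $\sum_Ja_J(\psi_1\circ h)\ge3m/4$, and $\psi_1$ does not give a multiplier.

For $\psi_2$, split $[k,\infty)$ at $k+1$ and use $g_I^2=2\cdot4^{-k}$ there.
Then bisect $[k,k+1)$ repeatedly, with the same constant in the first $4^k$ generations and with $g_I=0$ afterwards.
The increments of $\psi_2$ are bounded by $g_I(x)g_I(y)$, and $\sum_{I\ni x}g_I(x)^2\le3$.
So $\psi_2$ gives a multiplier.
\end{remark}

\section{Generalized indefinite strings}\label{secStr}

We return to the spectral problem
\begin{align}\label{eqnString}
  -f''=z\,\omega f+z^2\upsilon f
\end{align}
on $[0,1)$ with Dirichlet boundary conditions, as considered in~\cite{EK}.
Let $\psi\colon X\to\R$ be bounded, and let $\phi\colon X\to[0,\infty)$ be bounded and non-decreasing.
For a parametrization $h$, let $\omega_h$ and $\upsilon_h$ be the measures with distribution functions $\psi\circ h$ and $\phi\circ h$ (almost everywhere), and let $\sigma_h$ be the spectrum of the corresponding problem~\eqref{eqnString}.
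Varying $h$ moves and merges the masses but keeps their order.

\begin{theorem}
For $0<p\le1$, one has
\begin{align}
  \sup_h\sum_{\lambda\in\sigma_h}\frac{1}{|\lambda|^p}\asymp[K_\psi]_p^p+[K_\phi]_{p/2}^{p/2}.
\end{align}
\end{theorem}

\begin{proof}
We use two facts from~\cite[Sections~3 and~4]{EK}.
First, let $\chi$ have distribution function $q$, and let $A_\chi$ be the operator in $H^1_0[0,1)$ that maps $g$ to the solution of $-f''=\chi g$.
Then $A_\chi$ is unitarily equivalent to the compression of the integral operator with kernel $q(\min(s,t))$ to the functions of mean zero.
Second, when $A_\omega$ and $A_\upsilon$ are bounded, the reciprocals of the points of the spectrum form the non-zero spectrum of
\begin{align*}
  \begin{pmatrix}A_\omega&\sqrt{A_\upsilon}\\ \sqrt{A_\upsilon}&0\end{pmatrix},
\end{align*}
whose non-zero eigenvalues are simple.
In our situation, all these operators have finite rank.
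Comparing the matrix with its blocks and using~\eqref{eqnTri}, we get
\begin{align*}
  \sum_{\lambda\in\sigma_h}|\lambda|^{-p}\asymp\|A_{\omega_h}\|_p^p+\|A_{\upsilon_h}\|_{p/2}^{p/2}.
\end{align*}

Let $P$ be the orthogonal projection onto the functions of mean zero and let $V=V(\psi\circ h)$.
Since $q(\min(s,t))=q(s)-V(s,t)$ for $q=\psi\circ h$, the operator $A_{\omega_h}$ has the same non-zero singular values as $PVP$.
The difference $V-PVP$ is a sum of two operators of rank at most one and of norm at most $\delta_1(\psi)$.
If $h$ has a single jump at $1/2$, from $y$ to $x$, then $\|A_{\omega_h}\|=|\psi(x)-\psi(y)|/4$.
Hence $\delta_1(\psi)\le4\sup_h\|A_{\omega_h}\|$.
Together with~\eqref{eqnPar} and Theorem~\ref{thmTri}, this shows that $\sup_h\|A_{\omega_h}\|_p\asymp[K_\psi]_p$.
The same argument applies to $\phi$ with $p/2$ in place of $p$.
\end{proof}

\section{Triangular truncation with two weights}\label{secTT}

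The norm of triangular truncation of $n\times n$ matrices grows like $\log n$, by a theorem of S.~Kwapie\'n and A.~Pe{\l}czy\'nski~\cite{KP}.
Theorem~\ref{thmTri} gives the corresponding result for arbitrary weights.

\begin{theorem}
Let $\xi$ and $\eta$ be positive functions on $X$, and let $K(x,y)$ equal $\xi(x)\eta(y)$ for $x>y$ and zero otherwise. Then
\begin{align}\label{eqnTT}
  \|K\|_{\gM_1}^2\asymp\inf\,\biggl(\sup_{x\in X}\,\xi(x)^2\sum_{I:\,x\in I^+}t_I\biggr)\biggl(\sup_{y\in X}\,\eta(y)^2\sum_{I:\,y\in I^-}\frac1{t_I}\biggr).
\end{align}
Here the infimum is taken over all dyadic systems on $X$ and all numbers $t_I>0$, and the sums run only over those $I$ for which $I^-$ and $I^+$ are both non-empty.
\end{theorem}

\begin{proof}
We may assume that $X$ has at least two points.
The kernel $K$ is triangular of order one, so it suffices to compare the right-hand side with $[K]_1^2$.
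Suppose that the two factors in~\eqref{eqnTT} are finite and call them $A$ and $B$.
Put $g_I^2=\xi^2t_I/(2A)$ on $I^+$ and $g_I^2=\eta^2/(2Bt_I)$ on $I^-$, with $g_I=0$ if one of these sets is empty.
This is a dyadic majorant with $\kappa_I=2\sqrt{AB}$.

Conversely, take a dyadic majorant with $\kappa_I\le\kappa$ and set $t_I=\inf_{I^+}g_I^2/\xi^2$.
Then~\eqref{eqnMaj1} gives $\eta^2\le\kappa^2t_Ig_I^2$ on $I^-$, so that in particular $t_I>0$.
Now~\eqref{eqnMaj2} shows that $A\le1$ and $B\le\kappa^2$.
\end{proof}

\appendix

\section{Inequalities for singular values}\label{appSV}

For $0<p\le1$ and compact operators $T_j$, one has (see~\cite{McC})
\begin{align}\label{eqnTri}
  \Bigl\|\sum_jT_j\Bigr\|_p^p\le\sum_j\|T_j\|_p^p.
\end{align}
If $(\xi_j)$ and $(\eta_j)$ are orthonormal systems and $T$ is compact, then
\begin{align}\label{eqnDet}
  \bigl|\det\bigl(\langle T\xi_j,\eta_i\rangle\bigr)_{i,j=1}^n\bigr|\le s_1(T)\cdots s_n(T),
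\end{align}
and the eigenvalues $\lambda_j(T)$ obey Weyl's inequality
\begin{align}\label{eqnWeyl}
  \sum_j|\lambda_j(T)|^p\le\|T\|_p^p.
\end{align}
Both can be found in~\cite[Chapter~II]{GK}.
Carleman's inequality~\cite[Theorem~334]{HLP} states that non-negative numbers $c_n$ satisfy
\begin{align}\label{eqnCar}
  \sum_n(c_1\cdots c_n)^{1/n}\le\E\sum_nc_n.
\end{align}
The weak analogue of~\eqref{eqnTri} is also well known. We include its short proof.

\begin{lemma}
For $0<p<1$, one has
\begin{align}\label{eqnWeakTri}
  \Bigl\|\sum_jT_j\Bigr\|_{p,\infty}^p\le\frac{2-p}{1-p}\sum_j\|T_j\|_{p,\infty}^p.
\end{align}
\end{lemma}

\begin{proof}
Let $n(\lambda,T)$ be the number of singular values of $T$ above $\lambda$, so that $\|T\|_{p,\infty}^p=\sup_\lambda\lambda^pn(\lambda,T)$, and put $c_j=\|T_j\|_{p,\infty}^p$.
Splitting the Schmidt expansion at $\lambda$, we write $T_j=Q_j+R_j$, where $Q_j$ has rank at most $c_j\lambda^{-p}$ and
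\begin{align*}
  \|R_j\|_1\le\int_0^\lambda n(t,T_j)\,dt\le\frac{c_j\lambda^{1-p}}{1-p}.
\end{align*}
The claim follows because $n(\lambda,\sum_jT_j)\le\sum_j\operatorname{rank}Q_j+\lambda^{-1}\sum_j\|R_j\|_1$.
\end{proof}

\end{document}
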